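\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\hP}{\widehat{\mathbf P}}
\newcommand{\hE}{\widehat{\mathbf E}}
\newcommand{\nn}{\mathbf n}

\begin{document}
\title{Most recent common ancestors of a long chromosome\\ in an evolving population}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Consider a neutral haploid population, subdivided into finitely many demes, whose individuals carry a recombining chromosome. Every site has its own most recent common ancestor (MRCA). Let $A_t$ be the time at which the oldest MRCA of the population at time $t$ lived. We find the limit of the process $(A_t)$ as the scaled length $R$ of the chromosome tends to infinity, both in the diffusion regime and for chromosomes of fixed genetic length. After subtraction of $\lambda^{-1}(\log R+\log\log R)$, where $\lambda$ is the long-run rate of pair coalescence, the age $t-A_t$ converges to a Markov process with Gumbel marginals. The times at which the oldest MRCA is replaced become a Poisson process, as do the times at which these ancestors lived. For one locus, Pfaffelhuber and Wakolbinger derived this Poisson property from exchangeability. For a long chromosome it holds under every irreducible migration scheme. The proofs rest on a Poisson limit for the last tracts of the chromosome that have not fixed. This also gives the limit law, and the mean up to $o(1)$, of the time until a whole chromosome is fixed.
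\end{abstract}

{\small\noindent\emph{AMS subject classification.} 60K35 (Primary), 92D25, 60G70 (Secondary).\\
\emph{Keywords and phrases.} Most recent common ancestor, recombination, structured coalescent, Moran model, Poisson approximation.}

\section{Introduction}

How far back must we look until all members of a population descend from one individual, and how does the answer change as the population evolves? For one locus in a large well-mixed population, Kingman's coalescent answers the first question. The second was taken up by Pfaffelhuber and Wakolbinger \cite{PW06} and by Simon and Derrida \cite{SD06}. The time $A_t$ at which the most recent common ancestor (MRCA) lived is a step function of $t$. Each jump gives a pair $(E,B)$, the time at which a new MRCA is established and the time at which it lived. Using the look-down graph of \cite{DK99}, it is shown in \cite{PW06} that the times $E$ and the times $B$ both form Poisson processes, although $(A_t)$ is not Markov. Later work treats the two oldest families \cite{DDS10}, branching populations \cite{ER10} and multiple mergers \cite{Sch12,Hen15}. All of it concerns a single locus in an exchangeable population.

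In a recombining population different sites have different MRCAs. The time one has to look back is then the age of the \emph{oldest} of them, and it is distributed like the time the population needs to lose all its initial variation. From now on $A_t$ denotes the time at which this oldest MRCA lived. Little seems to be known about it even for fixed $t$. Wiuf and Hein \cite{WH99} observed in simulations of the ancestral recombination graph \cite{Hud83,GM97} that the mean age grows logarithmically with the length of the sequence, far below the theoretical upper bound. Rigorous results on long chromosomes, such as \cite{DPP15,LMS21}, describe typical sites rather than extreme ones. We know of no limit theorem for $A_t$.

We determine the limit of the whole process $(A_t)$ in a Moran model with recombination and finitely many demes. If the population is well mixed and the chromosome has scaled length $R$, then
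\[
t-A_t-\log\big(\tfrac32R\log R\big)
\]
converges to a stationary Markov process with standard Gumbel marginals. With several demes the limit is the same up to a shift and a linear change of time. In every case the times $E$ and the times $B$ are asymptotically Poisson (Theorem~\ref{T3}). So for a long chromosome the Poisson property of \cite{PW06} no longer requires exchangeability, and the Markov property holds as well. The limit process is not new: Schweinsberg \cite{Sch12} found it for the evolving Bolthausen--Sznitman coalescent, and it is of the Poissonian type studied in \cite{ER10}.

Behind these results are the \emph{tracts}, the maximal intervals of sites that have not found their MRCA by a given depth. The idea of counting such intervals, and of treating their number as Poisson, goes back to the theory of junctions of Fisher and Bennett \cite{Fis54,Ben53}; see also \cite{Sta80}. Theorem~\ref{T1} proves a Poisson law for the positions and lengths of the last tracts. Theorem~\ref{T2} proves one for the lifespans of the corresponding ancestors.

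Local genealogies are not Markov along the chromosome, and distant sites keep meeting in the same ancestors. We therefore work backwards in time. Conditioning two lineages not to merge gives the shape of one old tract. Comparing the jumps of two martingales decouples distant tracts, with an error that is small even relative to their tiny probabilities. This yields a law of large numbers shortly before the last tracts disappear, and the remaining time acts on them as an independent thinning. The conditioning and the martingale identity are standard tools, and the overall picture is that of Aldous' clumping heuristic \cite{Ald89}.

Section~\ref{S2} introduces the model. Sections~\ref{S3} and~\ref{S4} state the results, and Section~\ref{S5} interprets them for population genetics. Sections~\ref{S6}--\ref{S8} contain the proofs.

\section{The MRCA process of a chromosome: a graphical construction}\label{S2}

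\subsubsection*{The Moran graph with recombination}
Fix $D\ge1$, proportions $p_1,\dots,p_D>0$ with sum one, and the jump rates $m_{ij}$, $i\ne j$, of an irreducible Markov chain on $\{1,\dots,D\}$. The population has $N$ individuals, of which $p_iN+O(1)$ live in deme $i$. Time runs through $\mathbb R$, and each individual is hit by reproduction events at rate $N/2$. An event that hits an individual in deme $i$ consists of three steps.
\begin{enumerate}
\item A deme $j$ is chosen. Each $j\neq i$ has probability $2m_{ij}/N$, and otherwise $j=i$.
\item Two parents are drawn independently and uniformly from deme $j$.
\item Crossovers are placed on $\mathbb R$ according to a Poisson process with intensity $1/N$. The individual is replaced by a child that copies site $0$ from the first parent and switches parents at each crossover.
\end{enumerate}
The chromosome is the interval $[0,R]$, so its genetic length is $R/N$ Morgans. The other sites are only a convenience: they make the ancestral relations stationary in space as well as in time. For $D=1$, each single site sees the Moran graph of \cite{PW06}.

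All limits are taken as
\begin{equation}\label{regime}
R\to\infty,\qquad N=N(R)\ge(\log R)^{20}.
\end{equation}
This allows $N$ to grow arbitrarily fast, as in the diffusion approximation. It also allows $R$ to be proportional to $N$, as it is for a chromosome of fixed genetic length. We have not tried to optimize the exponent.

\subsubsection*{Local MRCAs and tracts}
Following the origin of site $x$ backwards gives the \emph{lineage} of an individual at $x$. For $u<t$ put
\[
H(u,t):=\{x:\text{ at site $x$ the population at time $t$ has at least two ancestors at time }u\}.
\]
This is a locally finite union of intervals, which we call \emph{tracts}. It shrinks when $u$ decreases or $t$ increases. Let $A_t(x)$ be the time of the event at which the last two lineages at $x$ of the population at time $t$ merge, and put
\[
A_t:=\min_{0\le x\le R}A_t(x).
\]
We call $\mathcal A=(A_t)_{t\in\mathbb R}$ the \emph{MRCA process}. Its paths are nondecreasing right-continuous step functions. As in \cite{PW06}, the \emph{MRCA point process} $\mathcal F$ consists of the pairs $(E,B)$, where $E$ is a jump time and $B=A_E$.

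The sets $H$ and the times $A_t$ can also be defined for a sample $\nn=(n_1,\dots,n_D)$, which has $n_i$ members in deme $i$ and at least two members in total.

\subsubsection*{Three constants}
As $N\to\infty$, the lineages of a sample at one site converge to the structured coalescent \cite{Not90}. In it, lineages migrate at the rates $m_{ij}$, and two lineages in deme $i$ merge at rate $1/p_i$. The following constants refer to this process.

The demes of two lineages form a Markov chain on $\{1,\dots,D\}^2$, killed when they merge. Let $Q$ be its generator. By the Perron--Frobenius theorem there are $\lambda>0$ and positive symmetric functions $\psi,\pi$ with
\[
Q\psi=-\lambda\psi,\qquad \pi Q=-\lambda\pi,\qquad \sum_\eta\pi(\eta)=\sum_\eta\pi(\eta)\psi(\eta)=1 .
\]
The time $T$ of the merger satisfies
\begin{equation}\label{tail}
\PP_\eta[T>r]\sim\psi(\eta)e^{-\lambda r}\qquad(r\to\infty).
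\end{equation}

Next, if $k_r$ is the number of ancestors of the sample $\nn$ at depth $r$, put
\[
c_\nn:=\lim_{r\to\infty}e^{\lambda r}\,\PP[k_r\ge2],\qquad c:=\sup_\nn c_\nn .
\]
The proof of Lemma~\ref{local} shows that the limits exist and that $0<c<\infty$.

Finally, condition two lineages never to merge. This is the Doob transform of $Q$ by $\psi$, and we start it in its equilibrium $\pi\psi$. Choose one of the two lineages by a fair coin and start a third lineage in its deme. The third lineage migrates and merges at the usual rates. Let $\kappa\in(0,1)$ be the probability that it joins the lineage that was \emph{not} chosen.

The critical depth is
\begin{equation}\label{defh}
h=h_R:=\frac1\lambda\log\Big(\frac{c\kappa}{\lambda}\,R\log R\Big).
\end{equation}

\section{The last tracts to fix}\label{S3}

We represent a tract of $H(u,t)\cap[0,R]$ with left end $x$ and length $\ell$ by the point $(x/R,\kappa h\ell)$. Euler's constant is denoted by $\gamma_E$.

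\begin{theorem}\label{T1}
Let $y\in\mathbb R$.
\begin{enumerate}
\item The tracts of $H(0,h+y)\cap[0,R]$ converge in distribution to a Poisson process on $[0,1]\times[0,\infty]$ with intensity $e^{-\lambda y}\,dx\,e^{-l}dl$. In particular, their number is asymptotically Poisson with mean $e^{-\lambda y}$.
\item The age of the oldest MRCA satisfies
\[
\PP[t-A_t\le h+y]\to\exp(-e^{-\lambda y}),\qquad \EE[t-A_t]=h+\gamma_E/\lambda+o(1).
\]
\item Both assertions hold for a fixed sample $\nn$ if $c$ is replaced by $c_\nn$ in \eqref{defh}.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R1}
\begin{enumerate}
\item For $D=1$ we have $\lambda=1$ and $\kappa=1/2$. Formula \eqref{cn} below gives
\[
c_n=\prod_{k=3}^n\frac{\binom k2}{\binom k2-1}=3\,\frac{n-1}{n+1}.
\]
Hence $c=3$ and $h=\log(\frac32R\log R)$.
\item Here is the reason for \eqref{defh}. The sites without an MRCA at a large depth $s$ have total length about $Rce^{-\lambda s}$. Each of them has two long lineages, on which crossovers fall with total intensity $s$. A fraction $\kappa$ of these crossovers ends the tract. So there are about $Rc\kappa se^{-\lambda s}$ tracts, and this is close to one for $s=h$. For $D=1$ the intensity $s/2$ agrees with the computation for the SMC$'$ approximation in \cite{CWWP14}.
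\item Since \eqref{regime} puts no upper bound on $N$, the third assertion also holds if one first lets $N\to\infty$, that is, for the ancestral recombination graph. This proves the logarithmic growth observed in \cite{WH99} and identifies the next two terms.
\end{enumerate}
\end{remark}

\section{A Poisson representation of the MRCA point process}\label{S4}

Suppose that $b=A_t(x)$ for some $t$ and some $x\in[0,R]$. The corresponding ancestor ceases to be an MRCA anywhere on the chromosome at the time
\[
v(b):=\sup\{t:A_t(x)=b\text{ for some }x\in[0,R]\}.
\]
Since each $A_t(x)$ is nondecreasing in $t$,
\begin{equation}\label{minrep}
A_t=\min\{b:v(b)>t\}.
\end{equation}
Let $\Pi_R$ be the point process of all pairs $(b+h,v(b))$. Let $\Pi$ be a Poisson process on $\mathbb R^2$ with intensity $\lambda^2e^{\lambda(b-v)}\,db\,dv$.

\begin{theorem}\label{T2}
$\Pi_R$ converges in distribution to $\Pi$. More precisely, the numbers of points in finitely many rectangles $(b',b'']\times(v',v'']$ converge jointly, where $b'=-\infty$ and $v''=\infty$ are allowed.
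\end{theorem}

In view of \eqref{minrep}, put
\[
\alpha_t:=\min\{b:(b,v)\in\Pi\text{ for some }v>t\}.
\]

\begin{theorem}\label{T3}
\begin{enumerate}
\item The process $(A_t+h)_{t\in\mathbb R}$ converges in distribution to $(\alpha_t)_{t\in\mathbb R}$ in the Skorohod $J_1$-topology. The point process $\{(E,B+h):(E,B)\in\mathcal F\}$ converges to the point process of jump times and new values of $\alpha$.
\item The process $(t-\alpha_t)$ is stationary and Markov. One has
\begin{equation}\label{shot}
\alpha_t=\frac1\lambda\log\sum_{k:E_k\le t}\xi_ke^{\lambda E_k},
\end{equation}
where the $E_k$ form a Poisson process of rate $\lambda$ and the $\xi_k$ are independent standard exponential variables, independent of the $E_k$.
\item The times $E$ in $\mathcal F$ converge to a Poisson process of rate $\lambda$, and so do the times $B$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
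\item In \cite{PW06} the changes of the MRCA are memoryless because the two oldest families always split the population uniformly. This is an exact consequence of exchangeability. Here the memory is lost because the two oldest families of an extreme tract have coexisted for a time of order $\log R$, which is long enough for them to become quasi-stationary.
\item The same difference accounts for the Markov property. At one locus the next MRCA descends from the current one. On a long chromosome it belongs to a distant tract with an almost independent history.
\item Up to the factor $\lambda$, the process $(t-\alpha_t)$ is the limit obtained in \cite{Sch12}. The second assertion, and the Poisson property of the jump times of $\alpha$, are thus essentially known. We include their short proofs.
\end{enumerate}
\end{remark}

\section{Relations to population genetics}\label{S5}

\subsubsection*{Fixation of a whole chromosome}
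Paint the $N$ chromosomes present at time $0$ in different colours, as in \cite{LMS21}. At time $t$ the sites that still show more than one colour are those in $H(0,t)$. The time until all chromosomes are identical therefore has the law of $t-A_t$. Take $D=1$ and a chromosome of $L$ Morgans, and count the mean lifetime $2/N$ as one generation. By Theorem~\ref{T1}, complete fixation takes on average
\[
\frac N2\Big(\log(NL)+\log\log(NL)+\log\tfrac32+\gamma_E+o(1)\Big)
\]
generations, whereas a single site needs about $N$. In a subdivided population the leading term depends on the migration scheme only through $\lambda$.

\subsubsection*{Ancient polymorphism}
Unusually deep genealogies are often read as a sign of balancing selection. Theorem~\ref{T1} gives the neutral benchmark for a scan of a whole chromosome. For $D=1$ and a sample of size $n$, the probability that some site has an MRCA older than $h+y$ tends to
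\[
1-\exp\Big(-\frac{n-1}{n+1}e^{-y}\Big).
\]
The tracts in question have mean length about $2/\log R$. For $R=4\cdot10^4$ one gets $h\approx13.4$, against a mean age of $2$ at a typical site. This figure is only an illustration, since we prove no rate of convergence.

\section{Proof of Theorem \ref{T1}}\label{S6}

In this section the sample is taken at time $0$, and $r\ge0$ denotes time measured backwards. Let $\mathcal G_r$ be generated by the events in $[-r,0]$. The sample is either a fixed $\nn$ or the whole population, and $c_*$ stands for $c_\nn$ or $c$ accordingly. We always define $h$ by \eqref{defh}. Fix $y$ and put
\[
s:=h+y,\qquad H:=H(-s,0),\qquad w:=h^{-3/4},\qquad g:=h^{20}.
\]
The constants $C<\infty$ and $\gamma>0$ do not depend on $R$ or $N$, and may change from line to line. Note that $N\ge\gamma g$.

The demes of two lineages at one site form a killed chain with generator $Q+O(1/N)$. From now on $\lambda,\psi,\pi$ refer to this generator, except in limiting expressions. This changes them by $O(1/N)$. As $h/N\to0$, we have
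\begin{equation}\label{norm}
Rc\kappa h\,e^{-\lambda s}\to e^{-\lambda y}.
\end{equation}

\subsubsection*{Window graphs}
For a site $x$ put $W_x:=[x-w,x+w]$. The \emph{window graph} of $x$ follows a set of individuals, its \emph{lines}, backwards in time, starting with the sample. If a line is hit by an event without a crossover in $W_x$, it moves to the parent that supplies $W_x$. If the event has a crossover in $W_x$, we say that the line is \emph{cut}, and we follow both parents. Lines that arrive at the same individual merge. Let $K_r=K_r^x$ be the number of lines, and let $k_r=k_r^x\le K_r^x$ be the number of ancestors at the site $x$.

A \emph{transition} is a cut, a merger or a change of deme. We record the transitions, including which parent supplies which part of $W_x$, but we forget the labels of individuals within their demes. This record determines $H\cap W_x$. By the symmetry within demes, it is a Markov jump process relative to $(\mathcal G_r)$. Each line is cut at rate at most $w$, and two lines in one deme merge at rate at least $\gamma$. The events that hit a given line cause transitions at a total rate of at most $CK_r$.

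\begin{lemma}\label{basic}
The following bounds hold for all $r>0$ and all initial sets of lines.
\begin{enumerate}
\item $\EE[K_r^p]\le C_p\min\{K_0^p,1+r^{-p}\}$ for $p\in\mathbb N$.
\item $\PP[k_r\ge2]\le Ce^{-\lambda r}$ and $\PP[k_r\ge3]\le Ce^{-(\lambda+\gamma)r}$.
\item $\PP[k_r^x\ge2,\,k_r^{x'}\ge2]\le C\exp\big(-(\lambda+\gamma(d\wedge1))r\big)$, where $d=|x-x'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $K$ rises by one at rate at most $wK$, and falls at rate at least $\gamma(K^2/D-K)$. The generator applied to $K^p$ is therefore at most $C_p-\gamma_pK^{p+1}$. By Jensen's inequality, $m(r)=\EE[K_r^p]$ satisfies $m'\le C_p-\gamma_pm^{1+1/p}$. This gives 1.

Now take two lineages at $x$, with demes $Y_r$. Then
\begin{equation}\label{eig}
\EE[\psi(Y_r);\text{ no merger by time }r]=e^{-\lambda r}\psi(Y_0).
\end{equation}
Add two lineages at $x'$, in any two distinct individuals. We claim that with probability at least $\gamma(d\wedge1)$ they merge by time $1$ while those at $x$ do not.

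Call a lineage at $x'$ \emph{free} if its individual carries none of the other three. If neither is free, the two pairs occupy the same two individuals. An event has an odd number of crossovers between $x$ and $x'$ with probability $(1-e^{-2d/N})/2$. So at rate at least $\gamma(d\wedge N)$ one of them is set free, without any migration or merger. Let a free lineage then migrate, staying free, to the deme of its partner and merge with it. This takes at most $D$ further steps, each of rate at least $\gamma$. The plan can only be spoiled by an unplanned migration, by a merger at $x$, or by an unplanned meeting of the free lineage with another one. These have total rate at most $C$, which proves the claim.

As $\psi$ is bounded away from $0$ and $\infty$, the claim and \eqref{eig} give
\[
\EE[\psi(Y_1);\text{ neither pair has merged by time }1]\le e^{-\lambda}\big(1-\gamma(d\wedge1)\big)\psi(Y_0).
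\]
Iteration yields 3.\ for two pairs. If we add a third lineage at $x$ instead, the same argument gives the second bound in 2.\ for three lineages. The first bound for two lineages follows from \eqref{eig}. For general initial sets and $r\ge1$, sum these bounds over the pairs, triples, or pairs of pairs of ancestors at time $1$, and use 1. For $r\le1$ the bounds are trivial.
\end{proof}

\subsubsection*{Distant windows}
For two sites $x,x'$, let $J_r$ be the number of individuals that are lines of both window graphs. An event can cause a transition in both graphs only if it hits such an individual. Hence joint transitions occur at rate at most $CJ_rK_r^x$.

\begin{lemma}\label{link}
Let $|x-x'|\ge g$. Then $\EE[J_1K_1^x]\le Ch^{-5}$ for all initial sets. If the initial sets have at most $n$ elements, then $\int_0^{t}\EE[J_rK_r^x]\,dr\le C_n(1+t)h^{-5}$ for all $t$.
\end{lemma}

\begin{proof}
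Put $\delta:=g^{-1/2}=h^{-10}$. A lineage at $x$ and a lineage at $x'$ separate at rate at least $\gamma g$ when they are in the same individual. Otherwise they meet at rate at most $C$. So they are together at time $\delta$ with probability at most $e^{-\gamma g\delta}+C/g\le C/g$. Until the first cut, the lines of the two graphs follow lineages at $x$ and $x'$. Therefore
\[
\PP[J_\delta\ge1]\le CK_0^xK_0^{x'}/g+\delta w(K_0^x+K_0^{x'})\le C\delta(K_0^x+K_0^{x'})^2.
\]
For $r\ge\delta$, apply this at time $r-\delta$ and use
\[
\EE[J_rK_r^x]\le\EE[(K^x_r)^4]^{1/2}\,\PP[J_r\ge1]^{1/2}
\]
together with Lemma~\ref{basic}.1. The times $r\le\delta$ contribute at most $C_n\delta$ to the integral.
\end{proof}

\begin{lemma}\label{cov}
Consider a fixed sample $\nn$, and let $|x-x'|\ge g$ and $r\le s$. Let $f,f'\in[0,1]$ be functions of the records of the windows of $x$ and $x'$ up to time $r$. Suppose that $f=0$ unless $k_r^x\ge2$, and that $f'=0$ unless $k_r^{x'}\ge2$. Then
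\[
|\mathbf{Cov}[f,f']|\le C_\nn h^{-4}e^{-2\lambda r}.
\]
\end{lemma}

\begin{proof}
The martingale $M_u:=\EE[f\,|\,\mathcal G_u]$ depends only on the record of the window of $x$. So it has finite variation and jumps only at transitions of that window. By Lemma~\ref{basic}.2,
\[
0\le M_u\le Ce^{-\lambda(r-u)}1_{\{k_u^x\ge2\}}.
\]
The same holds for the martingale $M'$ of $f'$. Since $\mathbf{Cov}[f,f']=\EE\sum_{u\le r}\Delta M_u\Delta M'_u$, we obtain
\[
|\mathbf{Cov}[f,f']|\le Ce^{-2\lambda r}\int_0^re^{2\lambda u}\,\EE\big[J_uK_u^x;\,k_u^x\ge2,\,k_u^{x'}\ge2\big]\,du .
\]
Put $\Theta:=\sup_{u\le s}e^{2\lambda u}\PP[k_u^x\ge2,\,k_u^{x'}\ge2]<\infty$. For $u\ge1$, the Markov property at time $u-1$ and Lemma~\ref{link} bound the integrand by $C\Theta h^{-5}$. The times $u\le1$ contribute at most $C_\nn h^{-5}$. Thus
\begin{equation}\label{boot}
|\mathbf{Cov}[f,f']|\le C_\nn e^{-2\lambda r}h^{-5}(1+h\Theta).
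\end{equation}
Apply this to the indicators of $\{k_r^x\ge2\}$ and $\{k_r^{x'}\ge2\}$, for each $r\le s$. With Lemma~\ref{basic}.2 we get $\Theta\le C+C_\nn h^{-5}(1+h\Theta)$. Hence $\Theta$ is bounded for large $R$, and \eqref{boot} gives the assertion.
\end{proof}

\subsubsection*{The shape of an old tract}
For $x\in H$, let $\ell(x)$ be the length of the tract containing $x$. Call $x\in H$ \emph{regular} if $K_s^x=2$ and $H\cap W_x$ is an interval with length in $[h^{-2},w/2]$. This interval is then the tract of $x$, and all its sites have the same two ancestors at depth $s$. We write $Y^x$ for the demes of these ancestors, in random order.

\begin{lemma}\label{local}
We have $e^{\lambda s}\PP[0\in H]\to c_*$. Conditionally on $0\in H$, the following hold.
\begin{enumerate}
\item The site $0$ is regular with probability tending to one.
\item The pair $(\kappa h\ell(0),Y^0)$ converges in distribution to two independent variables, the first with density $le^{-l}$ and the second with law $\pi$.
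\item The variables $1/(h\ell(0))$ are uniformly integrable.
\end{enumerate}
Moreover, for every depth $s\ge1$,
\begin{equation}\label{firstmom}
\EE[1/\ell(0);\,0\in H]\le Cse^{-\lambda s}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: change of measure.}
Let $\tau$ be the first time at which $k_r=k_r^0=2$. From then on we call the two lineages at $0$ the \emph{spines}, and write $Y_r$ for their demes. By \eqref{eig}, the process that equals $1$ for $r<\tau$ and
\[
e^{\lambda(r-\tau)}\frac{\psi(Y_r)}{\psi(Y_\tau)}1_{\{k_r=2\}}\qquad\text{for }r\ge\tau
\]
is a martingale. Use it as a density to define $\hP$. Under $\hP$, events that would merge the spines are suppressed. Events at which a spine changes its deme have their rates multiplied by a ratio of two values of $\psi$. All other rates are unchanged. After time $\tau$, the process $Y$ is an irreducible chain with equilibrium $\pi\psi$, and its rates converge as $N\to\infty$.

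By Lemma~\ref{basic}.2, the variables $e^{\lambda\tau}$ are uniformly integrable, and for $F\in\mathcal G_s$,
\begin{equation}\label{change}
e^{\lambda s}\,\PP[F,\,0\in H]=\hE\Big[e^{\lambda\tau}\frac{\psi(Y_\tau)}{\psi(Y_s)};\,F,\,\tau\le s\Big]+O(e^{-\gamma s}).
\end{equation}
Since $\sum\pi=1$, it follows that $e^{\lambda s}\PP[0\in H]=c_*^N+o(1)$, where
\begin{equation}\label{cn}
c_*^N:=\EE[e^{\lambda\tau}\psi(Y_\tau)].
\end{equation}
The same argument applies to the structured coalescent, and shows that $c_\nn$ exists and is given by \eqref{cn}. For a fixed sample the rates converge, so $c_\nn^N\to c_\nn$.

Write $c^N$ for the value of \eqref{cn} for the whole population, and take $\nn=(n,\dots,n)$. Then $c_\nn^N\le c^N\le C$. For the converse, follow the whole population back for a time $\delta>0$. On $\{k_\delta\le n\}$ its ancestors can be completed to a sample $\nn$. So Lemma~\ref{basic} gives
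\[
\PP[k_{s+\delta}\ge2]\le\PP^{\nn}[k_s\ge2]+C_\delta n^{-1}e^{-\lambda s}.
\]
Hence $e^{-\lambda\delta}c^N\le c_\nn^N+C_\delta/n+o(1)$. Letting $R\to\infty$, then $n\to\infty$, then $\delta\to0$, we obtain $c^N\to c<\infty$.

\medskip
\emph{Step 2: crossovers along two lineages.}
Let $\mathcal S$ be generated by the times of the events, the individuals hit, and their parents at site $0$. Under $\PP$ the crossovers are independent of $\mathcal S$. The same is true under $\hP$, whose density depends only on $\mathcal S$.

Let $V_r$ be the largest number of events met during $[0,r]$ by the lineage at $0$ of a member of the sample. Under either measure a lineage is hit at rate at most $N$. A Poisson tail bound gives
\begin{equation}\label{V}
\PP[V_r>j],\ \hP[V_r>j]\le Ne^{2Nr-j}.
\end{equation}
On $\{k_r\ge2\}$ choose, using $\mathcal S$ only, two members of the sample whose ancestors at site $0$ and depth $r$ are distinct. Given $\mathcal S$, the crossovers of the events on their lineages form a Poisson process with intensity at most $2V_r/N$. A site that is not separated from $0$ by one of these crossovers has at least two ancestors at depth $r$.

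Take $r=s$. Given $\mathcal S$, and on $\{0\in H\}$, the length $\ell(0)$ dominates $N/(2V_s)$ times a variable with density $le^{-l}$. Splitting at $V_s=3Ns$ and using \eqref{V}, we get for $p\in\{1,3/2\}$
\[
\EE[\ell(0)^{-p};\,0\in H]\le C\,\EE[(V_s/N)^p;\,0\in H]\le Cs^p\big(\PP[0\in H]+Ne^{-Ns}\big).
\]
This proves 3.\ and \eqref{firstmom}.

Now work under $\hP$, and let $\sigma\ge\tau$ be the first time at which $K_r=2$. The proof of Lemma~\ref{basic}.1 remains valid under $\hP$. From a bounded number of lines, the graph reaches $K=2$ within unit time with probability bounded below, by migrations and mergers of lines that are not spines. So $\sigma$ has uniformly exponential tails.

Take $r=\log h$ above. The expected number of crossovers in $W_0$ on the two chosen lineages is at most $(4w/N)\,\hE[V_r]\le Cw\log h\to0$. Therefore, with $\hP$-probability tending to one,
\begin{equation}\label{entrance}
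\sigma\le\log h,\quad\text{and at time $\sigma$ both spines are ancestors at every site of }W_0 .
\end{equation}

\medskip
\emph{Step 3: erosion of the tract.}
We continue under $\hP$ after time $\sigma$. Call a cut \emph{simple} if
\begin{itemize}
\item it occurs while $K=2$ and involves no change of deme,
\item it has exactly one crossover $z$ in $W_0$, and
\item its two parents differ from each other and from the other spine.
\end{itemize}
While $K=2$, simple cuts occur on each spine at rate $(\frac12+o(1))\,dz$, and other cuts occur at rate $O(w/N)$.

A simple cut creates a third line, which takes over the spine's ancestral material beyond $z$, as seen from $0$. This starts an \emph{excursion}, which ends when the third line merges with a spine. Suppose there is no further cut in the meantime. If the line returns to the spine it came from, the ancestors at all sites are as before. If it joins the other spine, we say that the excursion \emph{crosses}. Then all sites beyond $z$ have a single ancestor from that time on, and the other sites are unaffected.

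Let $\zeta$ be the time of the first cut after $\sigma$ that is not simple. Excursions start at rate $O(w)$, and their lengths have uniformly exponential tails. So the expected time in $[\sigma,s\wedge\zeta]$ at which $K=3$ is $O(wh)$. At any fixed time before $\zeta$, an excursion is under way with probability $O(w)$. Cuts during an excursion have rate $O(w)$, and hence
\[
\hP[\zeta\le s]=O(wh/N+w^2h)\to0 .
\]
With probability tending to one, therefore, $K_s=2$ and $H\cap W_0$ is an interval. It extends from $0$ to the nearest crossover of a crossing excursion on either side.

Fix $l_1,l_2>0$ and put $\Gamma:=[-l_1/(\kappa h),\,l_2/(\kappa h)]\subset W_0$. Define a process $G$ on $[\sigma,\zeta)$ as follows. It is $0$ once an excursion with crossover in $\Gamma$ has crossed. Before that it is $1$, except during an excursion with crossover in $\Gamma$. During such an excursion it is the conditional probability of not crossing, computed for the three lines with cuts switched off. We stop $G$ at $\zeta$, without a jump.

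By construction, $G$ has no drift during excursions. Outside them its drift is $-\theta_rG_r$, where
\[
\theta_r=(1+o(1))\,|\Gamma|\,q(Y_r)\,1_{\{K_r=2\}}.
\]
Here $q(\eta)$ is the probability that an excursion crosses if it starts from a randomly chosen spine while $Y=\eta$. Thus $G_r\exp(\int_\sigma^r\theta_u\,du)$, stopped at $\zeta\wedge s$, is a bounded martingale.

The rates of the three lines converge to those in the definition of $\kappa$. Hence $\sum_\eta\pi(\eta)\psi(\eta)q(\eta)\to\kappa$. Put $s':=s-\sqrt h$. The law of large numbers for $Y$, and our bound on the time at which $K=3$, give $\int_\sigma^{s'\wedge\zeta}\theta_u\,du\to l_1+l_2$ in probability. Consequently
\[
\hE[G_{s'}\,|\,\mathcal G_\sigma]\to e^{-l_1-l_2}\qquad\text{in probability}.
\]
A spine has a crossover in $\Gamma$ during $[s',s]$ with probability $O(h^{-1/2})$. Together with \eqref{entrance}, this shows that $G_{s'}=1_{\{\Gamma\subset H\}}$ with probability tending to one. Given $\mathcal G_{s'}$, the law of $Y_s$ tends to $\pi\psi$. Inserting all this into \eqref{change}, we arrive at
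\[
e^{\lambda s}\,\PP[\Gamma\subset H,\,k_s=2,\,Y_s=\eta]\to c_*\,e^{-l_1-l_2}\,\pi(\eta).
\]
So the distances from $0$ to the two ends of its tract, multiplied by $\kappa h$, become independent standard exponential variables, independent of $Y_s$. This proves 2.

By \eqref{change} and uniform integrability, events of vanishing $\hP$-probability also have vanishing probability given $0\in H$. As $h^{-2}\ll h^{-1}\ll w$, assertion 1.\ follows.
\end{proof}

\subsubsection*{Counting and thinning the tracts}
Call a tract $I$ \emph{regular} if it contains a regular site, and write $Y_I$ for the demes of its two ancestors. For $x_0\in(0,1]$ and $l\ge0$ put
\[
Z:=\sum_I\psi(Y_I),
\]
where the sum runs over the regular tracts $I\subset[0,x_0R]$ with $\kappa h|I|>l$.

\begin{lemma}\label{count}
With probability tending to one, $0,R\notin H$, all tracts in $[0,R]$ are regular, and any two of them are at least $g$ apart. Their number is tight. For every $\varepsilon>0$,
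\begin{equation}\label{LLN}
\lim_{y\to-\infty}\limsup_{R\to\infty}\PP\Big[\Big|e^{\lambda y}Z-\frac{c_*}{c}x_0e^{-l}\Big|>\varepsilon\Big]=0 .
\end{equation}
\end{lemma}

\begin{proof}
The sites $0$, $x_0R$ and $R$ lie outside $H$ with probability tending to one. In that case the number of tracts in $[0,R]$ is $\int_0^R1_{\{x\in H\}}\ell(x)^{-1}dx$. This integral has bounded mean by \eqref{norm} and \eqref{firstmom}. By Lemma~\ref{local},
\begin{equation}\label{irreg}
\EE\int_0^R1_{\{x\in H\text{ is not regular}\}}\,\frac{dx}{\ell(x)}\to0 .
\end{equation}
A tract without regular sites contributes $1$ to this integral. So with high probability there is no such tract.

By Lemma~\ref{basic}.3, and since $ws$ is of order $h^{1/4}$,
\begin{equation}\label{middle}
h^4\int_0^R\!\!\int_{w/2\le|x-x'|\le2g}\PP[x,x'\in H]\,dx'\,dx\le Ch^4g\,Re^{-\lambda s}e^{-\gamma ws}\to0 .
\end{equation}
Regular tracts have lengths in $[h^{-2},w/2]$ and are at least $w/2$ apart. Two of them at distance less than $g$ would give a set of pairs $(x,x')\in H^2$ in this range with measure at least $h^{-4}$. By Markov's inequality, this has vanishing probability.

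For \eqref{LLN} put
\[
f_x:=1_{\{x\text{ regular},\ \kappa h\ell(x)>l\}}\,\frac{\psi(Y^x)}{\ell(x)},\qquad U:=\int_0^{x_0R}f_x\,dx .
\]
By \eqref{irreg}, $Z-U\to0$ in probability. By Lemma~\ref{local} and \eqref{norm},
\[
\EE[U]\to\mu_*:=\frac{c_*}{c}\,x_0e^{-l}e^{-\lambda y}.
\]

First let the sample be fixed. The variable $f_x$ is a function of the record of the window of $x$, and $f_x\le Ch^2$. We split $\mathbf{Var}[U]=\iint\mathbf{Cov}[f_x,f_{x'}]\,dx\,dx'$ according to $d=|x-x'|$.
\begin{itemize}
\item If $x$ is regular, then $\int_{d\le w/2}f_{x'}\,dx'\le\max\psi$. So the range $d\le w/2$ contributes at most $\EE[U]\max\psi$.
\item The range $w/2<d\le g$ contributes at most $o(1)$, by \eqref{middle}.
\item The range $d>g$ contributes at most $C_\nn R^2e^{-2\lambda s}=O(h^{-2})$, by Lemma~\ref{cov}.
\end{itemize}
Thus $\limsup\mathbf{Var}[U]\le\mu_*\max\psi$, and Chebyshev's inequality gives \eqref{LLN}.

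Now let $Z,U$ refer to the whole population, and $Z^\nn,U^\nn$ to a fixed sample from it. With high probability the tracts of both are regular and $g$ apart. Each tract of the sample then lies in a tract of the population with the same two ancestors, and different tracts of the sample lie in different ones. Hence $Z^\nn\le Z$, so $(U^\nn-U)^+\to0$ in probability. As $U^\nn$ is bounded in $L^2$, this convergence also holds in $L^1$. It follows that
\[
\limsup\EE|U-U^\nn|=\lim\EE[U-U^\nn]\le(1-c_\nn/c)\,e^{-\lambda y}.
\]
Since $c_\nn/c$ can be taken arbitrarily close to one, \eqref{LLN} follows for the whole population.
\end{proof}

\begin{lemma}\label{thin}
Fix $j$. Take $j$ intervals $I\subset[0,R]$ of length at most $w/2$ and at mutual distance at least $g$. For each of them take two distinct individuals, with demes $Y_I$, and follow their lineages backwards. With probability tending to one, for each $I$ the two lineages merge at the same time $T_I$ at all sites of $I$. The $T_I$ converge jointly to independent killing times of $Q$, started in the states $Y_I$. Both statements hold uniformly in the choice of the intervals and individuals.
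\end{lemma}

\begin{proof}
Choose $x_I\in I$, let $T_I$ be the time of the merger at $x_I$, and start the window graph of $x_I$ from the two individuals. Since $T_I$ has exponential tails, a cut precedes it with probability $O(w)$. This proves the first statement. Each single $T_I$ converges because the rates do.

For the independence, fix times $t_I$ and put $M^I_r:=\PP[T_I\le t_I\,|\,\mathcal G_r]$. By the product formula, $\prod_IM^I$ is a martingale plus a sum over the times at which at least two factors jump. Each term of this sum has absolute value at most $j+1$. The expected number of such times up to $\max_It_I$ is $O(h^{-5})$ by Lemma~\ref{link}. Hence
\[
\PP[T_I\le t_I\text{ for all }I]-\prod_I\PP[T_I\le t_I]\to0 .\qedhere
\]
\end{proof}

\subsubsection*{Completion of the Proof of Theorem \ref{T1}}
Fix $y$ and a large number $a$. Apply Lemma~\ref{count} at depth $h-a$, and condition on $\mathcal G_{h-a}$. The earlier events are independent of this $\sigma$-field, and the number of tracts is tight. So Lemma~\ref{thin} applies. In the limit $R\to\infty$, each tract is either still present at depth $h+y$ with the same ends, or has vanished altogether. These decisions are independent. By \eqref{tail}, the tract $I$ is retained with probability
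\[
(1+o_a(1))\,\psi(Y_I)\,e^{-\lambda(a+y)},
\]
where $o_a(1)\to0$ as $a\to\infty$.

By \eqref{LLN}, the sum of these probabilities over the tracts in $[0,x_0R]$ with $\kappa h|I|>l$ tends in probability to $(c_*/c)\,x_0e^{-l}e^{-\lambda y}$, as $R\to\infty$ and then $a\to\infty$. The largest of them tends to zero. By the law of small numbers, the numbers of retained tracts in disjoint rectangles become independent Poisson variables with the corresponding means. These numbers do not depend on $a$. This proves assertion 1.\ for the whole population. For a sample, the factor $c_\nn/c$ is absorbed by replacing $c$ by $c_\nn$ in \eqref{defh}.

The age $-A_0$ is less than $r$ exactly if $H(-r,0)\cap[0,R]$ is empty. This gives the Gumbel limit.

For the mean we show that $-A_0-h$ is uniformly integrable. By \eqref{firstmom} and Lemma~\ref{basic}.2, for $r\ge h$,
\[
\PP[-A_0\ge r]\le Ce^{-\lambda r}+CRre^{-\lambda r}\le C\,\frac rh\,e^{-\lambda(r-h)} .
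\]
For the lower tail take two members of the sample. Let $X$ be the Lebesgue measure of the set of sites in $[0,R]$ at which their ancestors at depth $r$ differ, where $h/2\le r\le h$. By \eqref{eig}, $\EE[X]\ge\gamma Re^{-\lambda r}$. By Lemmas~\ref{basic}.3 and~\ref{cov},
\[
\mathbf{Var}[X]\le CRe^{-\lambda r}\int_0^ge^{-\gamma(z\wedge1)r}dz+Ch^{-4}R^2e^{-2\lambda r}.
\]
The integral is $O(1/h)$. Chebyshev's inequality now gives
\[
\PP[-A_0<r]\le\PP[X=0]\le Ce^{-\lambda(h-r)}+Ch^{-4}.
\]
For $0\le r<h/2$ we use the bound for $r=h/2$. Together these tail bounds give uniform integrability. Since the standard Gumbel law has mean $\gamma_E$, the proof is complete. \qed

\section{Proof of Theorem \ref{T2}}\label{S7}

Fix times $t_0<\dots<t_m$ and a large number $a$, and put $u:=a-h$. Apply Lemma~\ref{count} to each of the nested sets
\[
H(u,t_0)\supset\dots\supset H(u,t_m),
\]
whose depths are $h+t_j-a$. With probability tending to one, all their tracts in $[0,R]$ are regular, and the tracts of each set are at least $g$ apart. We work on this event.

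For a tract $I\subset[0,R]$ of $H(u,t_0)$ put
\[
v_I:=\sup\{t\ge t_0:I\cap H(u,t)\ne\emptyset\}.
\]
Since $|I|\le w/2$, the tract $I$ contains at most one tract of $H(u,t_j)$. It contains one exactly if $v_I>t_j$, and then both have the same two ancestors at time $u$. So the sum of $\psi(Y_I)$ over the tracts with $v_I>t_j$ is the variable $Z$ of $H(u,t_j)$, with $x_0=1$ and $l=0$. By \eqref{LLN},
\begin{equation}\label{classes}
e^{-\lambda a}\sum_{I:\,v_I>t_j}\psi(Y_I)\to e^{-\lambda t_j},\qquad j=0,\dots,m,
\end{equation}
in probability, as $R\to\infty$ and then $a\to\infty$.

All of this is determined by the events after time $u$. Condition on them, and apply Lemma~\ref{thin} to the events before $u$. With probability tending to one, the two ancestors of $I$ merge at the same time $b_I:=u-T_I$ at all sites of $I$. The $b_I$ are distinct with probability tending to one, because the limits of the $T_I$ are independent and have continuous laws.

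We claim that the points $(b,v(b))$ with $b\le u$ and $v(b)>t_0$ are then exactly the points $(b_I,v_I)$. Indeed, let $t\ge t_0$ and $x\in[0,R]$. We have $A_t(x)\le u$ if and only if $x\in H(u,t)$. In that case $x$ lies in some $I$. The ancestors of the population at time $t$ are among those of the population at time $t_0$, so at site $x$ and time $u$ they are the two ancestors of $I$. Hence $A_t(x)=b_I$, and the claim follows.

In the limit $R\to\infty$, the events $\{b_I+h\le b\}=\{T_I\ge a-b\}$ are conditionally independent for different $I$. By \eqref{tail} their probabilities are
\[
(1+o_a(1))\,\psi(Y_I)\,e^{-\lambda(a-b)}.
\]
By \eqref{classes}, the sum of these probabilities over the tracts with $v_I>t_j$ tends to $e^{\lambda(b-t_j)}$. This is the intensity of $\Pi$ in $(-\infty,b]\times(t_j,\infty)$. The largest of the probabilities tends to zero as $a\to\infty$. The law of small numbers now shows that the counts of $\Pi_R$ in disjoint rectangles, with $v$-coordinates on the grid $t_0,\dots,t_m,\infty$, converge to independent Poisson variables with the same means as for $\Pi$. The grid was arbitrary, so the theorem follows. \qed

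\section{Proof of Theorem \ref{T3}}\label{S8}

\subsubsection*{Proof of 1.}
Fix $t_*>0$. If $b_*$ is large, then with probability close to one $\Pi$ has a point in $(-\infty,b_*]\times(t_*,\infty)$. In that case the path of $\alpha$ on $[-t_*,t_*]$ is determined by the finitely many points of $\Pi$ in $(-\infty,b_*]\times(-t_*,\infty)$. By Theorem~\ref{T2}, the points of $\Pi_R$ in this region converge in distribution to those of $\Pi$. By \eqref{minrep}, they determine $A_t+h$ in the same way.

Almost surely the coordinates of the limiting points are distinct, and differ from $b_*$ and $\pm t_*$. A small perturbation therefore preserves their order. It leaves the number of jumps in $[-t_*,t_*]$ unchanged, and moves the jump times and values only slightly. The continuous mapping theorem gives both claims.

\subsubsection*{Proof of 2.}
The intensity of $\Pi$ is invariant under diagonal shifts, so $(t-\alpha_t)$ is stationary. The path of $\alpha$ up to time $t$ is a function of $\alpha_t$ and of the points with $v\le t$. These points are independent of the points with $v>t$.

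Given $\alpha_t=b$, the point $(b,v)$ that attains the minimum has $v-t$ exponentially distributed with rate $\lambda$. Independently of it, the points in $(b,\infty)\times(t,\infty)$ form a Poisson process with the original intensity. So $\alpha$ is Markov, and its next jump occurs at time $v$, at the constant rate $\lambda$. For $b'>b$,
\[
\PP[\alpha_v>b'\,|\,b,v]=\exp\big(-(e^{\lambda b'}-e^{\lambda b})\,e^{-\lambda v}\big).
\]
Thus $e^{\lambda\alpha}$ increases at time $v$ by $\xi e^{\lambda v}$, where $\xi$ is an independent standard exponential variable. The same description holds afresh after the jump. Since $\alpha_t\to-\infty$ as $t\to-\infty$, we obtain \eqref{shot}.

\subsubsection*{Proof of 3.}
The claim about the times $E$ follows from 1.\ and 2.

Call a point $(b,v)\in\Pi$ \emph{extremal} if no point $(b',v')\in\Pi$ has $b'<b$ and $v'>v$. The jump times of $\alpha$ are the $v$-coordinates of the extremal points, and the values of $\alpha$ are their $b$-coordinates. The reflection $(b,v)\mapsto(-v,-b)$ preserves both the law of $\Pi$ and extremality. Hence the values of $\alpha$ also form a Poisson process of rate $\lambda$.

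As $\alpha_t\to\pm\infty$ for $t\to\pm\infty$, the values in a bounded interval are taken during a bounded range of times, with probability as close to one as we like. So 1.\ implies that the points $B+h$ converge to this Poisson process. By stationarity, the points $B$ have the same law as the points $B+h$. \qed

\end{document}
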